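\documentclass[a4paper,12pt]{article}
\usepackage{amssymb, amsmath}
\newcommand{\sym}{\ensuremath{\mathrm{Sym}}}
\newcommand{\ip}[2]{\ensuremath{\langle{#1},{#2}\rangle}}
\newcommand{\il}{\ell_{\mathrm{inv}}}
\newcommand{\dn}{\triangleright}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qed}{\hfill $\square$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{proof}{\paragraph{Proof}}{\qed}

\begin{document}
\title{\Large\textbf{Additive Involution Products in Coxeter Groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-15mm}

\begin{abstract}\noindent
For $w$ an element of a Coxeter group $W$, repeatedly removing the longest
involution prefix expresses $w$ as a product of involutions whose lengths add
up to $\ell(w)$. The number of factors is the \textit{involution length} of
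$w$. Hart and Rowley conjectured that, for finite $W$, it never exceeds the
rank. Our main result decides this conjecture for every irreducible finite
Coxeter group: it is true except in types $E_7$ and $E_8$, where it is false.
We also determine all Coxeter groups of finite rank on which involution length
is bounded. Finally we answer, in the negative, Hart and Rowley's question
whether every strongly real conjugacy class has an element of minimal length
and excess zero. (MSC: 20F55)
\end{abstract}

\section{Introduction}\label{intro}

Let $W$ be a Coxeter group of finite rank, with fundamental reflections $R$ and
length function $\ell$. A product $w = w_1\cdots w_k$ is {\sl additive} if
$\ell(w) = \ell(w_1) + \cdots + \ell(w_k)$. When $k=2$ we then call $w_1$ a
{\sl prefix} and $w_2$ a {\sl suffix} of $w$. Additive factorizations with
factors of a prescribed kind provide normal forms for $W$, and one would like
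to know how many factors they need. For instance, we may repeatedly remove from
$w$ the longest element of the subgroup generated by those $r \in R$ which are
prefixes of $w$. If $W$ is finite and irreducible with Coxeter number $h$, this
reaches the identity in at most $h-1$ steps, by theorems of Ungar \cite{ungar}
for $\sym(n)$ and Defant \cite{defant} in general.\\

Here the factors will be arbitrary involutions. If additivity is not demanded,
two involutions are enough in a finite Coxeter group (see Carter \cite{carter}).
To measure how far such a product is from being additive, Hart and Rowley
\cite{invprod} defined the {\sl excess}
$$e(w) = \min\{\ell(x)+\ell(y)-\ell(w) \;|\; w = xy,\ x^2=y^2=1\}$$
of a strongly real element $w$, that is, of an element for which such $x$ and
$y$ exist. They proved that every strongly real conjugacy class of every Coxeter
group has an element of excess zero, and also that individual elements can have
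arbitrarily large excess. Two problems arise from this. How many involutions
are needed for an additive factorization of a given element? And where in a
conjugacy class do the elements of excess zero lie?\\

For the first problem they proposed a normal form in \cite{prefixes}. The
{\sl ancestor} $a(w)$ of $w \neq 1$ is the longest involution which is a prefix
of $w$. Its uniqueness was conjectured in \cite{prefixes}, was proved for fully
commutative elements by Gimenez \cite{gimenez}, and has recently been
established by Gaetz and Gao \cite{gaetzgao}. Put $a(1)=1$ and $T(w) = a(w)w$.
The {\sl involution length} of $w$ is
$$\il(w) = \min\{k \geq 0 \;|\; T^k(w) = 1\},$$
and for this $k$ the additive product $w = a(w)\,a(T(w))\cdots a(T^{k-1}(w))$
is the {\sl ancestor decomposition} of $w$. Table \ref{t1} gives this
decomposition for an element of $\sym(6)$ and for its inverse, with
$r_i = (i\;\;i+1)$. In passing, it shows that $\il(w)$ and $\il(w^{-1})$ can
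differ, contrary to a suggestion in \cite{prefixes}.

\begin{table}[h!bt]\begin{center}\begin{tabular}{lcc}
 & ancestor decomposition & $\il$\\ \hline
$w$ & $(r_3r_2r_4r_3)(r_1r_5)(r_2r_4)$ & $3$\\
$w^{-1}$ & $(r_2r_4r_1r_3r_5r_2r_4)(r_3)$ & $2$
\end{tabular}\end{center}
\caption{$w = r_3r_2r_4r_1r_3r_5r_2r_4$}\label{t1}\end{table}

Conjecture 1.3 of \cite{prefixes} asserts that, in a finite Coxeter group,
involution length is at most the rank. It was proved there for Coxeter elements
and checked by computer for groups of order less than $100{,}000$. Our main
theorem says exactly when it holds.

\begin{thm}\label{rank}
Suppose $W$ is an irreducible finite Coxeter group of rank $n$. Then
$\il(w) \leq n$ for all $w \in W$ if and only if $W$ is not of type $E_7$ or
$E_8$.
\end{thm}

In particular every element of $W(B_n)$ or $W(D_n)$ is an additive product of
at most $n$ involutions, whereas $h-1$ is $2n-1$ or $2n-3$ respectively. When
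the Coxeter graph is a path the bound $n$ is sharp, even for arbitrary additive
products of involutions, as $r_1r_2\cdots r_n$ shows. For the four groups $E_6$,
$F_4$, $H_3$ and $H_4$ we quote the computations of \cite{prefixes}; no other
use is made of a computer. In $E_7$ and $E_8$ we exhibit elements of involution
length $8$ and $9$, but we do not determine the maximum values.\\

When $W$ is infinite $\il$ may be unbounded, as was noted in \cite{prefixes} for
free products of groups of order $2$. The complete picture is as follows.

\begin{thm}\label{bounded}
For a Coxeter group $W$ of finite rank the following are equivalent.
\begin{trivlist}
\item{(i)} $\il$ is bounded on $W$.
\item{(ii)} For some $k$, every element of $W$ is an additive product of at most
$k$ involutions.
\item{(iii)} Every infinite irreducible component of $W$ has type
$\widetilde{A}_1$, $\widetilde{B}_n$, $\widetilde{C}_n$, $\widetilde{D}_{2n}$,
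$\widetilde{E}_7$, $\widetilde{E}_8$, $\widetilde{F}_4$ or $\widetilde{G}_2$.
\end{trivlist}
\end{thm}

Turning to the second problem, write $\ell(X)$ for the least length of an
element of a conjugacy class $X$. Hart and Rowley showed in \cite{zeroexcess}
that if the elements of $X$ have finite order, then some element of $X$ of length
$\ell(X)$ has excess zero. They left open whether this is so for every strongly
real class of every Coxeter group. It is true up to a bounded error, but false
as it stands.

\begin{thm}\label{minimal}
Suppose $W$ is a Coxeter group of finite rank and $X$ is a strongly real
conjugacy class of $W$. Let $M$ be the largest length of an element of a finite
standard parabolic subgroup of $W$.
\begin{trivlist}
\item{(i)} There exists $w_\ast \in X$ with $e(w_\ast)=0$ and
$\ell(w_\ast) \leq \ell(X)+2M$.
\item{(ii)} If the Coxeter graph has no odd label, or if $W$ has no finite
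standard parabolic subgroup of rank $3$, then we may take
$\ell(w_\ast) = \ell(X)$.
\item{(iii)} It can happen that every element of $X$ of length $\ell(X)$ has
positive excess. This occurs in type $\widetilde{C}_6$, and in a group of
rank $4$.
\end{trivlist}
\end{thm}

By (ii) and \cite{zeroexcess}, there is no such example of rank less than $4$.\\

Section \ref{back} collects the results we need about prefixes, and ends with
the calculations in $E_7$ and $E_8$ (Proposition \ref{e7e8}). Theorems
\ref{rank}, \ref{bounded} and \ref{minimal} are then proved in Sections
\ref{finite}, \ref{infinite} and \ref{zero} respectively.

\section{Background Results and Notation}\label{back}

Our notation follows \cite{invprod}. The root system $\Phi = \Phi^+ \cup \Phi^-$
consists of unit vectors for the usual form $\ip{\;}{\;}$, the fundamental roots
are $\alpha_r$ ($r \in R$), and
$N(w) = \{\alpha \in \Phi^+ \;|\; w\cdot\alpha \in \Phi^-\}$. For
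$J \subseteq R$ the standard parabolic subgroup $W_J$ has root system $\Phi_J$
and, when finite, longest element $w_J$. The Bruhat order is denoted by $\leq$.
For $r \in R$ and $w \in W$ we write $r \dn w$ for the shorter of $w$ and $rw$.

\begin{lemma}\label{standard} Let $g, w \in W$ and $r \in R$.
\begin{trivlist}
\item{(i)} $g$ is a prefix of $w$ if and only if $N(g^{-1}) \subseteq N(w^{-1})$.
\item{(ii)} If $g \leq w$, then $g^{-1} \leq w^{-1}$ and $r\dn g \leq r \dn w$.
\item{(iii)} If $w^2=1$ and $\ell(wr)<\ell(w)$, then either
$\ell(rwr) = \ell(w)-2$, or $rw=wr$ and $w\cdot\alpha_r = -\alpha_r$.
\end{trivlist}
\end{lemma}

\begin{proof} For (i) and (ii) see Sections 3.1 and 2.2 of \cite{bb}. For (iii)
see Proposition 2.3 and Section 3 of \cite{invprod}.
\end{proof}

We shall need the ancestor to be greatest in the Bruhat order, and not merely
longest. No novelty is claimed for the next three results, which lead to the
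theorem of Gaetz and Gao \cite{gaetzgao} mentioned above. The proofs are short,
and we include them so as to have the precise form we use.

\begin{lemma}\label{mono}
If $g$ is a prefix of $w$ and $r \in R$, then $r \dn g$ is a prefix of $r \dn w$.
\end{lemma}

\begin{proof} This is clear unless $r$ is a prefix of $w$ but not of $g$. In that
case let $\alpha \in N(g^{-1})$ and write $r\cdot\alpha = \alpha - c\alpha_r$.
This root is positive, as $\alpha \neq \alpha_r$, and we must show that $w^{-1}$
makes it negative. If $c \leq 0$ this holds because $\alpha$ and $\alpha_r$ lie
in $N(w^{-1})$. If $c>0$, then $g^{-1}\cdot\alpha - c\,g^{-1}\cdot\alpha_r$ is
negative, so $r\cdot\alpha \in N(g^{-1}) \subseteq N(w^{-1})$.
\end{proof}

\begin{lemma}\label{project}
Let $g, w \in W$. There is a prefix $p$ of $w$ with $p \leq g$ such that every
prefix $u$ of $w$ with $u \leq g$ satisfies $u \leq p$ and
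$p^{-1}w \leq u^{-1}w$.
\end{lemma}

\begin{proof} We use induction on $\ell(g)$, the case $g=1$ being trivial. Choose
$r \in R$ with $rg<g$, put $w' = r \dn w$, and let $p'$ be the prefix of $w'$
provided for the pair $rg$, $w'$. Set $p=p'$ if $w'=w$, and $p = rp'$ otherwise.
Then $p$ is a prefix of $w$, $p \leq g$ and $p^{-1}w = p'^{-1}w'$.

Given $u$ as in the statement, put $u' = r \dn u$. By Lemmas
\ref{standard}(ii) and \ref{mono}, $u'$ is a prefix of $w'$ with $u' \leq rg$.
Hence $u' \leq p'$ and $p^{-1}w \leq u'^{-1}w'$. If $w'=w$, then $u=u' \leq p$.
Otherwise $p = rp'$ is additive and $u \in \{u', ru'\}$, so again $u \leq p$.
Finally $u'^{-1}w' = u^{-1}w$ unless $r$ is a prefix of $w$ but not of $u$. In
that case $u'^{-1}w' = (u^{-1}ru)u^{-1}w$ has length $\ell(u^{-1}w)-1$, and so
lies below $u^{-1}w$.
\end{proof}

\begin{thm}\label{ancestor}
Every $w \in W$ has a unique ancestor. If $x$ is a prefix of $w$ with $x^2=1$,
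then $x \leq a(w)$ and $T(w) \leq xw$.
\end{thm}

\begin{proof} Let $S$ be the set of $u \in W$ for which both $u$ and $u^{-1}$ are
prefixes of $w$. Among the prefixes of $w$ which are upper bounds for $S$ (one
is $w$ itself), choose $a$ of least length. Then $a^{-1}$ is also an upper bound
for $S$. So Lemma \ref{project} gives a prefix $p \leq a^{-1}$ which is an upper
bound for $S$, and $p = a^{-1}$ by the choice of $a$. Hence $a^{-1} \in S$, so
$a^{-1} \leq a$ and $a^2=1$. Thus $a$ is the unique ancestor of $w$, and the last
inequality follows from Lemma \ref{project} with $g=a$.
\end{proof}

The next lemma is the argument of \cite{invprod} and its corrigendum, arranged
so as to keep track of lengths.

\begin{lemma}\label{sum}
Suppose $x_0^2=y_0^2=1$. Then some conjugate $w_\ast$ of $x_0y_0$ has
$e(w_\ast)=0$ and $\ell(w_\ast) \leq \ell(x_0)+\ell(y_0)$.
\end{lemma}

\begin{proof} Among pairs $(x,y)$ with $x^2=y^2=1$ and $xy$ conjugate to
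$x_0y_0$, minimize first $\ell(x)+\ell(y)$ and then $\ell(y)$. Let
$J = \{r \in R \;|\; \ell(yr)<\ell(y)\}$. Comparing with $(rxr, ryr)$ and using
Lemma \ref{standard}(iii), we get $ry=yr$ and $y\cdot\alpha_r = -\alpha_r$ for
all $r \in J$. So $W_J$ is finite and $yw_J$ takes every fundamental root to a
positive root, whence $y=w_J$. If $\ell(xr)<\ell(x)$ for some $r \in J$, then by
Lemma \ref{standard}(iii) one of $(rxr,y)$ and $(xr,ry)$ contradicts our choice.
Therefore $x$ is the shortest element of $xW_J$, and $w_\ast = xy$ is additive.
\end{proof}

\begin{thm}\label{quasi}
Suppose $W$ is irreducible, infinite and not affine. Then there is a non-zero
function $\phi: W \to \rr$ such that $|\phi(gh)-\phi(g)-\phi(h)|$ is bounded and
$\phi(g^k) = k\phi(g)$ for all $g \in W$, $k \in \zz$.
\end{thm}

\begin{proof} See Caprace and Fujiwara \cite{cf}, whose main theorem applies to
the action of $W$ on its Coxeter complex.
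\end{proof}

We close this section with the two exceptions in Theorem \ref{rank}. The Coxeter
graph of type $E_n$ is labelled so that $1,3,4,\ldots,n$ is a path and $2$ is
joined to $4$. We abbreviate $r_ir_j\cdots$ to $[ij\cdots]$, and write a root as
its list of coefficients.

\begin{prop}\label{e7e8} The following are ancestor decompositions, with $8$ and
$9$ factors respectively.
\begin{trivlist}
\item{(i)} $w_7 = [242]\,[3514635]\,[47]\,[26]\,[5]\,[4]\,[3]\,[1]$ in $W(E_7)$.
\item{(ii)} $w_8 = [657468576]\,[243542]\,[1]\,[3]\,[4]\,[5]\,[6]\,[7]\,[8]$ in
$W(E_8)$.
\end{trivlist}
\end{prop}

\begin{proof} Each bracket can be reversed using commutations, so is an
involution. Define the {\sl level} of a root to be its height if it is positive,
and its height plus one if it is negative. A fundamental reflection changes the
level by at most one. Applying the letters of $w_7$ from left to right takes
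$\beta = -\alpha_2-\alpha_4$ to $(2,2,3,4,3,2,1)$, raising the level by $18$.
Likewise the $22$ letters of $w_8$ take $(1,1,2,2,1,0,0,0)$ to
$(2,3,4,6,5,4,3,2)$. So both expressions are reduced, and in any reduced
expression for these elements every letter raises the level.

Let $v$ be a suffix of $w_7$ or $w_8$ which is entered at a positive root. No
reduced expression for $v$ contains $r_ir_jr_i$ with $i$ joined to $j$, because
after the steps
$\delta \mapsto \delta+\alpha_i \mapsto \delta+\alpha_i+\alpha_j$ we have a root
orthogonal to $\alpha_i$. So $v$ is fully commutative in the sense of
\cite{stembridge}: its reduced expressions differ only by commutations. For each
edge $ij$, the subword formed by the letters $i$ and $j$ therefore depends only
on $v$. If $x$ is an involution prefix of $v$, then each edge word of $x$ is a
palindrome and is an initial segment of the corresponding edge word of $v$.

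Let $w_n'$ and $w_n''$ be obtained from $w_n$ by deleting the first bracket and
the first two brackets. Table \ref{t2} lists the edge words of four elements.

\begin{table}[h!bt]\begin{center}\begin{tabular}{c|llll}
edge & $w_8$ & $w_8'$ & $w_7'$ & $w_7''$\\ \hline
$13$ & $313$ & $\ul{3}13$ & $\ul{313}31$ & $31$\\
$24$ & $\ul{4}24424$ & $\ul{2442}4\;\ast$ & $\ul{4}424$ & $\ul{4}24$\\
$34$ & $\ul{4}43434$ & $\ul{434}34$ & $\ul{343}443\;\ast$ & $\ul{4}43$\\
$45$ & $\ul{545}45445$ & $\ul{454}45$ & $\ul{545}454$ & $\ul{4}54$\\
$56$ & $\ul{65656}556\;\ast$ & $\ul{5}56$ & $\ul{565}65$ & $65$\\
$67$ & $\ul{67676}67$ & $67$ & $\ul{6}76$ & $\ul{7}6\;\ast$\\
$78$ & $\ul{787}78$ & $78$ & &
\end{tabular}\end{center}\caption{Edge words}\label{t2}\end{table}

In each starred word the longest palindromic initial segment is underlined. This
bounds the number of occurrences in $x$ of two letters. Working outwards along
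the Coxeter graph, we underline in every other word the longest palindromic
initial segment (possibly empty) which respects the bounds already found. For
$w_8$, say, the edge $56$ allows at most two letters $5$, so the edge $45$ allows
at most one letter $4$, and so on. In the four columns we get
$\ell(x) \leq 9, 6, 7, 2$, which are the lengths of the leading brackets. Hence
these brackets are the ancestors.

There remain $[1345678]$ and $[265431]$. When no letter is repeated, $x$ can
contain only letters which precede all their neighbours, and this gives the
stated decompositions.

Finally we find $a(w_7)$. Let $x$ be an involution prefix of $w_7$ with
$\ell(x) \geq 3$, and put $\delta = x^{-1}\cdot\beta \in \Phi^+$. Since each
letter raises the level, a reduced expression for $x$ begins with $24$ or with
$424$. As $[424]=[242]$, we have $x = [24]y$ where $y$ is a prefix of $[2]w_7'$,
and $\delta = y^{-1}\cdot\alpha_4$. Now $r_2$ is a prefix, hence a suffix, of
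$x$, so $\ip{\delta}{\alpha_2} \geq \frac12$. Thus $\delta$ involves $\alpha_2$,
and $r_2$ occurs in $y$. The element $[2]w_7'$ is fully commutative and its word
for the edge $24$ begins with $2$, so $r_2$ is a prefix of $y$. Then $r_4$ too is
a prefix, hence a suffix, of $x$, and $\ip{\delta}{\alpha_4} \geq \frac12$. As
$\delta$ and $\alpha_2+\alpha_4$ are unit vectors, they are equal. Comparing
levels gives $\ell(x)=3$, and so $a(w_7) = [242]$.
\end{proof}

\section{Involution Length in Finite Groups}\label{finite}

Until the end of Proposition \ref{typeD}, $W$ has type $A_{n-1}$, $B_n$ or $D_n$.
It acts on $\rr^n$ by $w\cdot e_i = e_{w(i)}$, where
$i \in \{\pm1,\ldots,\pm n\}$ and $e_{-i} = -e_i$. Up to positive scalars, the
fundamental roots are $e_{i+1}-e_i$ ($1 \leq i<n$), together with $e_1$ in type
$B_n$ and $e_1+e_2$ in type $D_n$. So every positive root is a positive multiple
of some $e_j-e_i$ with $i<j$.\\

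We shall follow the effect of $T$ on one dominant vector at a time. Fix $k$ with
$1 \leq k \leq n$, and put $t=n-k$ and $\omega = e_{t+1}+\cdots+e_n$. For
$q \in W\cdot\omega$ set $q_i = \ip{q}{e_i}$, and call the index $i$ a
{\sl plus}, a {\sl zero} or a {\sl minus} according as $q_i$ is $1$, $0$ or $-1$.
Let $p_1<\cdots<p_k$ be the pluses, so that the minuses are the $-p_i$. Note that
$q=\omega$ if $p_i \geq i+t$ for all $i$. Also, as the $|p_i|$ are distinct,
\begin{equation}\label{count}
p_1+p_j>0 \quad\mbox{implies}\quad p_j = \max\{|p_1|,\ldots,|p_j|\} \geq j.
\end{equation}
Write $q \preceq q'$ if the pluses of $q'$ satisfy $p_i' \geq p_i$ for all $i$.
We also put
$$\sigma(q) = q_2+\cdots+q_n = \sum_{i=1}^k f(p_i),$$
where $f(p)$ is $1$, $0$ or $-1$ according as $p \geq 2$, $|p|=1$ or $p \leq -2$.
The function $f$ is odd and non-decreasing, so $q \preceq q'$ implies
$\sigma(q) \leq \sigma(q')$.

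A {\sl move} for $q$ is an element $x \in W$ such that $x^2=1$ and
$\ip{\alpha}{q}<0$ for all $\alpha \in N(x)$. For the latter it is enough that
\begin{equation}\label{cross}
i<j \mbox{ and } x(i)>x(j) \quad\mbox{imply}\quad q_i>q_j.
\end{equation}
The identity is always a move. The point of the next lemma is that the ancestor
does at least as well as all moves simultaneously.

\begin{lemma}\label{compare}
If $q = w\cdot\omega$ and $x$ is a move for $q$, then
$x\cdot q \preceq T(w)\cdot\omega$.
\end{lemma}

\begin{proof} If $\alpha \in N(x)$, then $\ip{w^{-1}\cdot\alpha}{\omega}<0$, so
$\alpha \in N(w^{-1})$. Hence $x$ is a prefix of $w$, and $T(w) \leq xw$ by
Theorem \ref{ancestor}. Thus $T(w)$ is reached from $xw$ by steps
$g \mapsto s_\alpha g$, where $s_\alpha$ is the reflection in a root
$\alpha \in N(g^{-1})$. Since $\ip{\alpha}{g\cdot\omega} \leq 0$, such a step can
move the pluses of $g\cdot\omega$ only to larger indices.
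\end{proof}

We require two kinds of move.

\begin{lemma}\label{shift} Let $I$ be an interval in $\{1,\ldots,n\}$.
\begin{trivlist}
\item{(i)} If the first index of $I$ is a plus and at most half of $I$ consists
of pluses, then some move turns the first index into a non-plus.
\item{(ii)} If the last index of $I$ is not a plus and at least half of $I$
consists of pluses, then some move turns the last index into a plus.
\end{trivlist}
In both cases the move preserves $I$ and fixes all other positive indices.
\end{lemma}

\begin{proof} Let $I'$ be the shortest non-empty initial segment of $I$ in case
(i), or final segment in case (ii), exactly half of which consists of pluses. For
every $j$, the $j$th plus of $I'$ precedes its $j$th non-plus. Let $x$
interchange these two indices for each $j$, and act correspondingly on $-I'$.
Within $I'$ the pluses increase and keep their order, while the non-pluses
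decrease and keep their order. So (\ref{cross}) holds.
\end{proof}

\begin{lemma}\label{fold} Suppose $W$ has type $B_n$ or $D_n$. Let
$1 \leq b \leq c \leq k$, where either $c=k$ or $p_b+p_{c+1}>0$. In type $D_n$
assume further that $q_1=0$, or that $b+c$ is odd, or that $b+c$ is even and
$p_{(b+c)/2}>0$. Then there is a move $x$, the {\sl fold} on $[b,c]$, such that
$x\cdot q$ has the same zeros as $q$ and has pluses $p_1^\ast<\cdots<p_k^\ast$,
where
$$p_i^\ast = \max\{p_i, -p_{b+c-i}\} \;\mbox{ for } b \leq i \leq c,
\qquad p_i^\ast = p_i \;\mbox{ otherwise.}$$
Moreover $p_b^\ast+p_c^\ast>0$ and $\sum_{i=b}^c f(p_i^\ast) \geq 0$.
\end{lemma}

\begin{proof} For $b \leq i \leq c$ write $\bar\imath = b+c-i$. Let $x$
interchange $p_i$ and $-p_{\bar\imath}$ whenever $p_i+p_{\bar\imath}<0$. This is
a signed permutation with $x^2=1$ and $x(p_i) = p_i^\ast$. The $p_i^\ast$ are
increasing, the hypothesis on $c$ giving $p_c^\ast<p_{c+1}$ when $c<k$. So $x$
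fixes the zeros, weakly increases the pluses, weakly decreases the minuses, and
preserves the order within each of these three sets. Hence (\ref{cross}) holds.
Also $p_i^\ast+p_{\bar\imath}^\ast = |p_i+p_{\bar\imath}|>0$, so that
$f(p_i^\ast)+f(p_{\bar\imath}^\ast) \geq 0$. This proves the lemma in type $B_n$.

The number of sign changes of $x$ is the number of $i \in [b,c]$ with $p_i<0$
and $p_{\bar\imath}<0$. By symmetry it is even unless $b+c$ is even and
$p_{(b+c)/2}<0$. So in type $D_n$ either $x \in W$ or $q_1=0$. If
$x \notin W$ we use $x\varepsilon$ instead, where $\varepsilon$ changes the sign
of $e_1$. As $x$ fixes $e_1$, this is an element of $W$ of square $1$. It has the
same effect as $x$ on $q$, and makes the same positive roots of $D_n$ negative.
\end{proof}

From now on $q = w\cdot\omega$ has pluses $p_i$, and $q' = T(w)\cdot\omega$ has
pluses $p_i'$. The next lemma is a familiar estimate from parallel sorting
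(compare \cite{ungar} and \cite{defant}).

\begin{lemma}\label{advance} Let $m \in \zz$ and $j \geq \max\{m,1\}$. If
$p_i \geq i+\min\{t,i-m\}$ for $j \leq i \leq k$, then
$p_i' \geq i+\min\{t,i-m+1\}$ for $j \leq i \leq k$.
\end{lemma}

\begin{proof} Since $p_i' \geq p_i$, we may suppose that $i-m<t$ and $p_i=2i-m$.
Then $1 \leq p_i<n$, and $p_{i+1} \geq p_i+2$ if $i<k$. So interchanging $p_i$
and $p_i+1$ is a move, and Lemma \ref{compare} applies.
\end{proof}

\begin{prop}\label{typeAB} For all $w \in W$ we have $\il(w) \leq n-1$ in type
$A_{n-1}$, and $\il(w) \leq n$ in type $B_n$.
\end{prop}

\begin{proof} Let $S(m)$ be the condition that $p_i \geq i+\min\{t,i-m\}$ for
$\max\{m,1\} \leq i \leq k$. Only $\omega$ satisfies $S(1-t)$. By Lemma
\ref{advance}, if $q$ satisfies $S(m)$ then $q'$ satisfies $S(m-1)$, provided
that $m \leq 1$ or $p_{m-1}' \geq m-1$.

In type $A_{n-1}$ all pluses are positive. So $S(k)$ and the proviso always hold,
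and $T^{n-1}(w)\cdot\omega$ satisfies $S(k-n+1) = S(1-t)$.

In type $B_n$ let $S^+(m)$ consist of $S(m)$ and, if $m \geq 1$, the inequality
$p_1+p_m>0$. For any $w$, the fold on $[1,k]$, Lemma \ref{compare} and
(\ref{count}) show that $q'$ satisfies $S^+(k)$. If $q$ satisfies $S^+(m)$ with
$m \geq 2$, then the fold on $[1,m-1]$ is available. It gives
$p_1'+p_{m-1}'>0$, and hence the proviso. So $S^+(m)$ for $q$ always implies
$S^+(m-1)$ for $q'$, and $T^n(w)\cdot\omega$ satisfies $S(1-t)$.

Thus $T^{n-1}(w)$, respectively $T^n(w)$, fixes $\omega$ for every $k$, and is
therefore the identity.
\end{proof}

In type $D_n$ a fold may be forbidden by parity, and this can delay the
inequality $p_1+p_m>0$ by one step. Keeping track of $\sigma$ allows us to
recover the lost step.

\begin{prop}\label{typeD} In type $D_n$ we have $\il(w) \leq n$ for all
$w \in W$.
\end{prop}

\begin{proof} An element of $W$ which fixes $e_2,\ldots,e_n$ is the identity. So
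it suffices to show that $T^n(w)\cdot\omega = \omega$ when $t \geq 1$. For
$m \leq k$ let $C(m)$ consist of the following three conditions.
\begin{trivlist}
\item{(a)} $p_i \geq i+\min\{t,i-m\}$ for $\max\{m+1,1\} \leq i \leq k$.
\item{(b)} If $0<m<k$, then $p_1+p_{m+1}>0$.
\item{(c)} If $m>0$, then $\sigma(q) \geq k-2\lceil m/2\rceil$.
\end{trivlist}
We claim that $q'$ always satisfies $C(k)$, and that $q'$ satisfies $C(m-1)$
whenever $q$ satisfies $C(m)$. Then $T^n(w)\cdot\omega$ satisfies $C(1-t)$, and
so equals $\omega$. Each of the inequalities is preserved on going up in the
order $\preceq$. By Lemma \ref{compare} we may therefore use a different move to
establish each one.

For $C(k)$ only (c) is at issue. If $k$ is even, the fold on $[1,k]$ gives
$\sigma(q') \geq 0$. If $k$ is odd, the fold on $[2,k]$ (the identity if $k=1$)
gives $\sigma(q') \geq -1$. This proves the first claim.

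Now suppose $q$ satisfies $C(m)$. If $m \leq 0$ we are done by Lemma
\ref{advance}. If $m \geq 1$, that lemma leaves us to prove
\begin{equation}\label{goal}
p_m' \geq m+1, \qquad p_1'+p_m'>0, \qquad
\sigma(q') \geq k-2\lfloor m/2\rfloor.
\end{equation}
Conjugation by the sign change $\varepsilon$ of $e_1$ is a graph automorphism of
$W$, so it commutes with $T$. Also $\varepsilon$ fixes $\omega$. It preserves
$C(m)$ and $C(m-1)$, since the $p_i$ occurring in (a) are at least $2$. Hence we
may assume that $q_1 \neq -1$. Observe that $p_i \geq m+2$ for $i>m$, and that
$m+1 \leq n$.

Suppose first that $q_1=0$. By (b) the fold on $[1,m]$ is available, and it gives
$p_1^\ast+p_m^\ast>0$. All the $|p_i^\ast|$ are at least $2$, so
$p_m^\ast \geq m+1$ by (\ref{count}). Further, $\sum_{i=1}^m f(p_i^\ast)$ is a
non-negative sum of $m$ terms $\pm1$, so is at least $m-2\lfloor m/2\rfloor$. The
other pluses contribute $k-m$ to $\sigma$, and (\ref{goal}) follows.

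Suppose instead that $q_1=1$, and let $\nu$ be the number of negative $p_i$. Then
$\sigma(q) = k-(2\nu+1)$, and (c) yields $2\nu+1 \leq m$. So $p_{(m+1)/2}>0$ if
$m$ is odd, and the fold on $[1,m]$ is again available. It gives the second
inequality of (\ref{goal}). By (\ref{count}) it also gives the first, unless
$\{|p_1|,\ldots,|p_m|\} = \{1,\ldots,m\}$. In that event $m+1$ is a zero, and
$I = \{1,\ldots,m+1\}$ contains $m-\nu \geq (m+1)/2$ pluses. So Lemma
\ref{shift}(ii) moves $p_m$ to $m+1$, as required.

The third inequality already holds for $q$ unless $2\nu+1=m$. Then $I$ contains
at most $m-\nu = (m+1)/2$ pluses, and Lemma \ref{shift}(i) gives a move which
lowers $q_1$ without altering $q_1+\cdots+q_n$. Hence
$\sigma(q') \geq k-m+1 = k-2\lfloor m/2\rfloor$. This establishes (\ref{goal}),
and with it the proposition.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{rank}} The bound fails in types $E_7$ and
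$E_8$ by Proposition \ref{e7e8}. It holds in types $A_n$, $B_n$ and $D_n$ by
Propositions \ref{typeAB} and \ref{typeD}. In a dihedral group every element of
odd length is an involution, so $\ell(T(w)) \leq 1$ and $\il(w) \leq 2$. The
remaining types are $E_6$, $F_4$, $H_3$ and $H_4$, for which the bound is
verified in Section 3 of \cite{prefixes}. \qed

\section{Involution Length in Infinite Groups}\label{infinite}

\textbf{Proof of Theorem \ref{bounded}} Lengths, prefixes and ancestors in a
direct product are computed componentwise, so we may suppose that $W$ is
irreducible and infinite. Clearly (i) implies (ii). If $W$ is not affine, the
function $\phi$ of Theorem \ref{quasi} is unbounded and vanishes on involutions.
It is bounded on the products of at most $k$ involutions, so (ii) fails.

So let $W = Q \rtimes W_0$ be affine, acting on Euclidean space. Here $W_0$ is
the Weyl group of a crystallographic root system $\Phi_0$ with coroot lattice
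$Q$, and the walls are the hyperplanes $\ip{\alpha}{v} = j$ for
$\alpha \in \Phi_0$, $j \in \zz$. Fix a point $c$ with $0<\ip{\alpha}{c}<1$ for
all $\alpha \in \Phi_0^+$. Then $g$ is a prefix of $w$ precisely when every wall
separating $c$ from $gc$ separates $c$ from $wc$. The types listed in (iii) are
those with $-1 \in W_0$.\\

Suppose $-1 \notin W_0$; we show that (ii) fails. There is a positive multiple
$\lambda \in Q$ of some fundamental coweight with $-\lambda \notin W_0\lambda$.
Let $w$ be translation by $m\lambda$, and let $w = x_1\cdots x_k$ be an additive
product of involutions. Put $g_j = x_1\cdots x_j$, with $g_0=1$. No wall parallel
to $\lambda$ separates $c$ from $wc$, so none separates $c$ from $g_jc$. The
roots orthogonal to $\lambda$ span $\lambda^\perp$. Hence every $g_jc$ lies
within a distance $K$ of the line $\rr\lambda$, where $K$ is independent of $m$.

Write $g_jc-g_{j-1}c = s\lambda+z$ with $s \in \rr$ and $|z| \leq 2K$. The
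involution $g_{j-1}x_jg_{j-1}^{-1}$ interchanges $g_{j-1}c$ and $g_jc$, so its
linear part $u \in W_0$ negates $s\lambda+z$. Therefore
$$|s|\,|u\lambda+\lambda| = |uz+z| \leq 4K.$$
As $u\lambda+\lambda$ is one of finitely many non-zero vectors,
$|g_jc-g_{j-1}c|$ is bounded independently of $m$. These $k$ differences sum to
$m\lambda$, so $k$ tends to infinity with $m$.\\

Now suppose $-1 \in W_0$; we prove (i). Fix an integer $d \geq 2$ which
multiplies the coweight lattice into $Q$. Given $w \in W$, choose a base $\Delta$
of $\Phi_0$ for which $wc$ is dominant. Write $wc = \sum z_i\lambda_i$, where the
$\lambda_i$ are the fundamental coweights for $\Delta$. Let $m_i$ be the largest
multiple of $d$ not exceeding $\max\{z_i-1,0\}$, and set
$\mu = \sum m_i\lambda_i \in Q$. Let $\Phi_\mu$ consist of the roots orthogonal
to $\mu$, and let $u$ be the longest element of its Weyl group with respect to
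$\Phi_\mu \cap \Phi_0^+$. Define $x \in W$ by $xv = \mu-uv$. Since $u\mu=\mu$, we
have $x^2=1$.

If $\alpha \in \Phi_\mu \cap \Phi_0^+$, then $\ip{\alpha}{xc} = \ip{-u\alpha}{c}$
lies strictly between $0$ and $1$. So no wall orthogonal to $\alpha$ separates
$c$ from $xc$. If $\alpha \notin \Phi_\mu$ is positive for $\Delta$, then
$\ip{\alpha}{\lambda_i} \geq 1$ for some $i$ with $m_i>0$. Thus
$\ip{\alpha}{\mu} \geq 2$ and $\ip{\alpha}{wc-\mu} \geq 1$, giving
$$\ip{\alpha}{c} < \ip{\alpha}{\mu}-1 < \ip{\alpha}{xc} < \ip{\alpha}{\mu}+1
\leq \ip{\alpha}{wc}.$$
It follows that $x$ is a prefix of $w$. Since $0 \leq z_i-m_i<d+1$, the distance
from $xc$ to $wc$ is bounded independently of $w$, and hence so is $\ell(xw)$.
Now $\il(w) \leq 1+\ell(T(w)) \leq 1+\ell(xw)$, which proves (i) and completes
the proof of Theorem \ref{bounded}. \qed

\section{Zero Excess and Minimal Length}\label{zero}

We work in the Davis complex $\Sigma$ of $W$, with fundamental chamber $C_0$. It
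is a complete CAT(0) space on which $W$ acts properly and cocompactly, and the
stabilizer of a point is the finite parabolic subgroup generated by the
reflections in the walls through it \cite{davis}. A geodesic line which meets a
wall either lies in it or crosses it at a single point \cite{noskov}. The idea of
studying minimal length elements by sorting walls according to their position
relative to an axis comes from He and Nie \cite{henie} and Marquis
\cite{marquis}.\\

Let $d(C,C')$ be the number of walls separating the chambers $C$ and $C'$. Given
a set $\Psi$ of walls we write $d = d_\Psi+d^\Psi$, where $d_\Psi$ counts the
walls in $\Psi$ and $d^\Psi$ counts the others. If $C=gC_0$, then
$\ell(g^{-1}wg) = d(C,wC)$. Moreover, if $e(g^{-1}wg)=0$, then $w=xy$ with
$x^2=y^2=1$ and with $xC$ on a shortest gallery from $C$ to $wC$. In that case
\begin{equation}\label{split}
d_\Psi(C,wC) = d_\Psi(C,xC)+d_\Psi(C,yC)
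\end{equation}
for every $x$-invariant set $\Psi$.

\begin{lemma}\label{stable} Suppose that $\Psi$ is $w$-invariant and that
$d^\Psi(C_0,w^kC_0) = k\tau$ for infinitely many $k>0$. Then
$d^\Psi(C,wC) \geq \tau$ for every chamber $C$.
\end{lemma}

\begin{proof} By the triangle inequality,
$k\tau \leq 2d(C_0,C)+k\,d^\Psi(C,wC)$ for all these $k$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{minimal}} For (i) and (ii) we may suppose,
by \cite{zeroexcess}, that $w=xy \in X$ has infinite order, with $x$ and $y$
involutions. The axes of $w$ are the lines $\{\eta\}\times\rr$ in a product
$Y\times\rr$, where $Y$ is a complete CAT(0) space (\cite{bh}, II.6.8). As $x$
inverts $w$ it acts on $Y$, and it has a fixed point there (\cite{bh}, II.2.8).
So there is an axis $L$ of $w$ on which $x$ and $y$ act as reflections in two
distinct points. Let $\Psi$ be the set of walls containing $L$. Choose $c \in L$
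strictly between the two points, and on no wall outside $\Psi$. After
conjugating we may assume $c \in C_0$. The stabilizer of $c$ is then a finite
subgroup $W_J$ whose set of walls is $\Psi$. It fixes $L$ pointwise and is
normalized by $x$ and $y$.

For any $g$ preserving $L$, the number $d^\Psi(C_0,gC_0)$ counts the walls
crossing $L$ between $c$ and $gc$. Let $\tau$ be this number for $g=w$, so that
it is $k\tau$ for $g=w^k$ with $k>0$. As $c$ lies between $xc$ and $yc$, and $x$
takes these two points to $c$ and $wc$, we have
\begin{equation}\label{tau}
d^\Psi(C_0,xC_0)+d^\Psi(C_0,yC_0) = \tau.
\end{equation}
Lemma \ref{stable} gives $\ell(X) \geq \tau$. Hence
$\ell(x)+\ell(y) \leq \tau+2|\Psi| \leq \ell(X)+2M$, and (i) follows from Lemma
\ref{sum}.\\

For (ii) write $x=x_1a$ and $y=y_1b$, where $x_1,y_1 \in W_J$ and $a$, $b$
permute $\{\alpha_r \;|\; r \in J\}$. If there is no odd label, then distinct
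elements of $R$ are not conjugate. If there is no finite standard parabolic
subgroup of rank $3$, then a finite one of rank $2$ fixes only one point of
$\Sigma$, and so $|J| \leq 1$. In either case $a$ and $b$ fix $\Phi_J$ pointwise
and centralize $W_J$. Then $a^2$ and $b^2$ lie in $W_J$, and so are trivial. Also
$\ell(a)+\ell(b)=\tau$ by (\ref{tau}), as $ac=xc$ and $bc=yc$.

Now $w=uab$ with $u=x_1y_1$. Let $\lambda$ be the least length of a
$W_J$-conjugate of $u$. Since $w$ acts on $\Phi_J$ as $u$ does,
$d_\Psi(C,wC) \geq \lambda$ for every chamber $C$. Thus
$\ell(X) \geq \tau+\lambda$. By \cite{zeroexcess}, applied to $W_J$, some
$W_J$-conjugate of $u$ equals $x_2y_2$, where $x_2,y_2 \in W_J$,
$x_2^2=y_2^2=1$ and $\ell(x_2)+\ell(y_2)=\lambda$. Then
$w_\ast = (x_2a)(y_2b)$ lies in $X$, both factors have square $1$, and their
lengths sum to at most $\tau+\lambda \leq \ell(X)$. So $\ell(w_\ast)=\ell(X)$ and
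$e(w_\ast)=0$, proving (ii).\\

For (iii), first let $W = \zz^6 \rtimes W(B_6)$, of type $\widetilde{C}_6$. It
acts on $\rr^6$ with walls given by $2v_i \in \zz$ and $v_i \pm v_j \in \zz$. Let
$\pi = (23)(456)$ and $\mathbf{1} = (1,\ldots,1)$, and define $w$ by
$wv = \pi v+\mathbf{1}$. The involution $v \mapsto -(56)v$ inverts $w$, so the
class $X$ of $w$ is strongly real. Since $w^6$ is translation by
$6\cdot\mathbf{1}$, any element inverting $w$ has linear part $-\rho$, where
$\rho \in \sym(6)$ inverts $\pi$. Such a $\rho$ preserves each of the blocks
$\{1\}$, $\{2,3\}$, $\{4,5,6\}$.

Let $\Psi$ consist of the walls $v_i-v_j \in \zz$, and let
$\Theta \subseteq \Psi$ consist of those with $i$ and $j$ in different blocks.
Put $\tau = d^\Psi(C_0,C_0+\mathbf{1})$. For every chamber $C$ we have
$d^\Psi(C,wC) \geq \tau$ by Lemma \ref{stable}. In addition, $C$ and $wC$ are
separated by the wall $v_2=v_3$ and by two of the walls $v_4=v_5$, $v_5=v_6$,
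$v_4=v_6$. Hence
$$d(C,wC) \geq \tau+3+d_\Theta(C,wC).$$
For a chamber containing a generic fixed point of $\pi$ we have
$d(C,wC)=\tau+3$. So $\ell(X)=\tau+3$.

Suppose a chamber $C$ gives an element of $X$ of minimal length and excess zero.
Then $d_\Theta(C,wC)=0$, and by (\ref{split}) also $d_\Theta(C,xC)=0$ for some
$x$ inverting $w$. For $v$ in the interior of $C$, $j \in \{2,3\}$ and
$k \in \{4,5,6\}$, consider the cyclic orientation of the triple $(v_1,v_j,v_k)$
in $\rr/\zz$. It can change only on crossing a wall of $\Theta$, so it is the
same for $v$, $wv$ and $xv$. As $\langle\pi\rangle$ is transitive on the six
pairs $(j,k)$, comparing $v$ with $wv$ shows that all six triples of $v$ have the
same orientation. But $xv \equiv -\rho v$ modulo $\zz^6$, so all six triples of
$xv$ have the opposite orientation. This is a contradiction.\\

For an example of rank $4$, let $R = \{r,s,t_1,t_2\}$, where $rs$ has order $3$,
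each $st_i$ has order $4$, each $rt_i$ has order $2$, and $t_1t_2$ has infinite
order. Then $W$ is the free product of the two groups $\langle r,s,t_i\rangle$ of
type $B_3$, amalgamated over $W_J$, where $J=\{r,s\}$. Let $z_i$ be the central
longest element of $\langle r,s,t_i\rangle$, and let $X$ be the class of the
strongly real element $w=(rz_1)z_2$. Let $\Psi$ consist of the three walls of
$W_J$.

The element $n_i = z_iw_J$ has length $6$, permutes $\{\alpha_r,\alpha_s\}$, and
has $t_i$ as a suffix. No element has both $t_1$ and $t_2$ as suffixes. So, by
induction, an alternating product of $n_1$ and $n_2$ ending in $n_i$ is additive
and has $t_i$ as its only suffix in $R$. Now $w=rn_1n_2$ and
$w^2=(n_1n_2)^2$. Thus $\ell(w) \leq 13$, while Lemma \ref{stable} gives
$d^\Psi(C,wC) \geq 12$ for all $C$. Since $w$ acts on $\Phi_J$ as a reflection,
$d_\Psi(C,wC)$ is $1$ or $3$. So it is $1$ whenever $C$ gives an element of
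minimal length.

In the Bass--Serre tree of the amalgam, the images of the edge $W_J$ under
$\langle z_1,z_2\rangle$ form a line. This is the axis of $w$, and its stabilizer
is $W_J \times \langle z_1,z_2\rangle$. An involution $x$ inverting $w$ reverses
this line. So $x$ is the product of some $g \in W_J$ with $g^2=1$ and an odd
number of the $z_i$, and it acts on $\Phi_J$ as $-g$. Therefore
$d_\Psi(C,xC) = 3-d_\Psi(C,gC) \in \{0,2,3\}$ for every chamber $C$. As $1$ is
not a sum of two numbers from this set, (\ref{split}) shows that no element of
minimal length in $X$ has excess zero. This completes the proof of Theorem
\ref{minimal}. \qed

\end{document}
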